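\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\llex}{<_{\text{lex}}}
\newcommand{\quo}[2]{#1/{\sim_{#2}}}
\newcommand{\lt}[1]{\langle #1\rangle}

\title[Linear orders in arbitrary o-minimal structures]{Definable linear orders
in an o-minimal structure are lexicographic exactly when imaginaries can be
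eliminated}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 03C64; Secondary 06A05}
\keywords{o-minimality, linear order, lexicographic order, elimination of
imaginaries}

\begin{document}

\begin{abstract}
We describe the linear orders interpretable in an arbitrary dense o-minimal
structure $M$.  We deduce that all definable linear orders embed definably in
lexicographic products of copies of $M$ and its reverse if and only if $M$
eliminates imaginaries with parameters.  The optimal number of factors in
dimension $n$ is then $n+1$, $2n+1$ or $3n+1$, depending on $M$.  This gives the
exact scope of a theorem of Ramakrishnan.  For o-minimal fields we also list the
definable linear orders up to definable isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

The obvious way to order a set of tuples is lexicographically.  In this paper we
determine to what extent it is the only way available to an o-minimal structure
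$M$.  As in \cite{vdD98}, o-minimal structures are densely ordered without
endpoints.  Definability is with parameters.

Onshuus and Steinhorn showed that a definable linear order splits into finitely
many definable pieces, each ordered in a ``twisted lexicographic'' way
\cite[Thm.~5.1, Cor.~5.1]{OS09}.  Ramakrishnan \cite{Ram13} described the whole
order, under two hypotheses: that $M$ eliminates imaginaries, and that it defines
an order-reversing injection $M\to M$.  For such a \emph{near-group} he embedded
each definable linear order of dimension $n$ definably in $(M^{2n+1},\llex)$.  He
observed that $2n+1$ is sharp for $(\RR,<,+)$, and that $n+1$ suffices for
fields.  His theorem has since been used to reprove the Marker--Steinhorn theorem
\cite{Wal19}, and it has an analogue in Presburger arithmetic \cite{PZ22}.

We replace the two hypotheses by necessary and sufficient ones.  Products of
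linear orders are always ordered lexicographically, with the leftmost factor
dominant.  Write $M^*$ for $M$ with its order reversed and $[k]$ for
$\{1<\cdots<k\}$, and let $Z_k$ be the ordered sum
\[
Z_k=M+M^*+M+M^*+\cdots\qquad(k\text{ summands}).
\]
A \emph{signed power of length $\ell$} is a product of $\ell$ factors, each equal
to $M$ or $M^*$.  Following \cite{Joh18}, $M$ has \emph{parametric elimination of
imaginaries} if every interpretable set injects definably into some $M^m$.  A
function $M\to M$ is \emph{piecewise decreasing} if it is strictly decreasing on
each interval complementary to some finite set.

\begin{theorema}
For an o-minimal structure $M$, the following are equivalent.
\begin{enumerate}
\item $M$ has parametric elimination of imaginaries.
\item Every definable linear order embeds definably in a signed power.
\item For all $n$, every interpretable linear order of dimension $n$ embeds
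definably in $Z_k^n\times[k]$ for some $k$.
\end{enumerate}
Every definable linear order embeds definably in some $(M^\ell,\llex)$ if and
only if these conditions hold and $M$ defines a piecewise decreasing function.
In that case an order of dimension $n$ embeds definably in $M^{2n+1}$, with the
odd coordinates taking finitely many values.
\end{theorema}

Johnson \cite{Joh18} found an o-minimal structure in which (1) fails.  So the
definable embedding theorem is false for general o-minimal structures, even with
reversed factors allowed.  For definable orders it first fails in dimension $3$
(Corollary \ref{dimtwo} and Example \ref{johnson}).  What holds in every
o-minimal structure is a canonical lexicographic decomposition.  For $d\ge0$ and
points $x,y$ of an interpretable linear order, write $x\sim_dy$ if the closed
interval between them has dimension at most $d$.

\begin{theoremb}
Let $P$ be a linear order of dimension $n$ interpretable in an o-minimal
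structure $M$.  Then ${\sim_0}\subseteq\cdots\subseteq{\sim_n}=P^2$ are
equivalence relations with convex classes, definable over the same parameters as
$P$.  The $\sim_0$-classes have bounded finite size.  For $1\le d\le n$ and each
$\sim_d$-class $C$, the order $\quo C{d-1}$ is definably isomorphic to a finite
ordered sum of points and open intervals of $M$ and $M^*$.  Moreover, $P$ embeds,
not necessarily definably, in some $Z_k^n\times[k]$.
\end{theoremb}

When definable embeddings exist, we can compute how many coordinates they need.
Let $c(M)$ be the least $c$ such that every $Z_k$ embeds definably in a signed
power of length $c$.  Since $Z_k$ embeds in $[k]\times M\times M^*$ and $[k]$
embeds in $M$, we have $c(M)\in\{1,2,3\}$.  All three values occur (Example
\ref{values}).

\begin{theoremc}
Let $M$ be o-minimal with parametric elimination of imaginaries.  The least
$\ell$ such that every $n$-dimensional definable linear order embeds definably in
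a signed power of length $\ell$ is $c(M)\,n+1$.  If $M$ defines a piecewise
decreasing function, the same holds for embeddings in $(M^\ell,\llex)$; in this
case $c(M)=1$ if $M+M$ embeds definably in $M$, and $c(M)=2$ otherwise.
\end{theoremc}

An embedding theorem does not tell us when two orders are isomorphic.  We settle
this for fields and for structures on the real line.  A \emph{word} is a finite
sequence of letters, where, recursively, a \emph{letter} is either $\bullet$ or
$\lt u$ with $u$ a nonempty word.  Let $L(\bullet)$ be a point, let
$L(\lt u)=M\times L(u)$, and let $L$ take concatenations to ordered sums.  A word
is \emph{reduced} if no string $\lt u\,u\,\lt u$ occurs in it, at any depth.

\begin{theoremd}
Let $P$ be a linear order interpretable in an o-minimal structure $M$.
\begin{enumerate}
\item If $M$ expands an ordered field, then $P$ is definably isomorphic to $L(w)$
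for exactly one reduced word $w$.
\item If $M$ expands $(\RR,<)$, then $P$ is isomorphic to $L(w)$ for exactly one
reduced word $w$.
\end{enumerate}
In particular, in an o-minimal expansion of the real field, isomorphic definable
linear orders are definably isomorphic.
\end{theoremd}

Embeddability is governed by two integers.  For nonempty $P$, let $k(P)$ be the
largest $k$ such that the union of the $\sim_0$-classes of size at least $k$ has
dimension $\dim P$.

\begin{corollary}\label{biembed}
Let $M$ be an o-minimal expansion of an ordered field, let $P$ and $P'$ be
nonempty definable linear orders, and let $n=\dim P$.  Then $P$ and
$M^n\times[k(P)]$ embed definably in each other, and $P$ embeds definably in $P'$
if and only if
\[
(\dim P,k(P))\le_{\mathrm{lex}}(\dim P',k(P')).
\]
If the field is $\RR$, this inequality is also necessary for an arbitrary
embedding to exist.
\end{corollary}

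Thus the bound $n+1$ of \cite{Ram13} drops to $n$ exactly when $k(P)=1$, as is
the case for every dense order.

\subsubsection*{Outside applications}
A definable preference relation, that is, a total preorder, induces an
interpretable linear order $P$ on its indifference classes.  In an o-minimal
expansion of the real field, Corollary \ref{biembed} gives the least number of
utility functions that represent it lexicographically: $\dim P$ if $k(P)=1$, and
$\dim P+1$ otherwise.  This minimum, taken over all real-valued functions, is
attained by definable ones.

\medskip

We prove Theorem B first and derive the other results from it.  The relation
$\sim_{n-1}$, the bound on the dimension of its classes, and the device of
retracting an order onto a curve all come from \cite{Ram13}.  There the quotient
$\quo P{n-1}$ is shown to have dimension less than $n$ when $n>1$.  The main new
step is to show, without eliminating imaginaries, that it is a finite sum of
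points and intervals.

\section{Notation and preliminaries}

We fix an o-minimal structure $M$.  A \emph{definable set} is a definable subset
of some $M^m$, and an \emph{interpretable set} is a set definable in
$M^{\mathrm{eq}}$.  Subsets of interpretable sets, and maps, relations and
families involving them, are called definable if they are so in
$M^{\mathrm{eq}}$.  The letters $A$ and $B$ denote subsets of $M$.  We regard
$[k]$ and $Z_k$ as interpretable without parameters.  An \emph{embedding} is a
strictly increasing map.  An equivalence relation on a linear order is
\emph{convex} if its classes are, and the quotient then carries the induced
order.

We use the standard extension of o-minimal dimension to interpretable sets (see
\cite{Gag05}, and also \cite{EPR14,Joh18}), with $\dim\emptyset=-\infty$.

\begin{fact}\label{dim}
Dimension of interpretable sets is preserved by definable bijections and
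elementary extensions, and has the following properties.
\begin{enumerate}
\item $X$ is finite if and only if $\dim X\le0$, and
$\dim(X\cup Y)=\max(\dim X,\dim Y)$.
\item In an $A$-definable family $(X_t)$, each set $\{t:\dim X_t=d\}$ is
$A$-definable, and the finite $X_t$ have bounded size.
\item If $X\to Y$ is a definable surjection whose fibers all have dimension $d$,
then $\dim X=\dim Y+d$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{directed}
Let $(X_t)$ be a definable family of subsets of a nonempty interpretable set $X$.
If every finite subset of $X$ lies in some $X_t$, then $\dim X_t=\dim X$ for some
$t$.
\end{lemma}
\begin{proof}
We are free to replace $X$ by a definable subset of the same dimension,
intersecting the $X_t$ with it.  So we may suppose that there is a definable
surjection from a definable set onto $X$ with fibers of constant dimension.
Pulling back and using Fact \ref{dim}(3), we may suppose that $X$ is a definable
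set, and then by cell decomposition that it is an open box in $M^n$.

It now suffices to show the following.  If all members of a definable family
$(X_t)$ of subsets of $M^n$ have dimension less than $n$, then for large $N$ no
member contains a grid $S_1\times\cdots\times S_n$ with all $|S_i|=N$.  For $n=0$
the members are empty.  For $n>0$, let $X'_t$ be the set of points of $M^{n-1}$
over which $X_t$ has an infinite fiber, so that $\dim X'_t<n-1$.  If $N$ exceeds
the sizes of all the finite fibers, then a grid in $X_t$ projects to a grid in
$X'_t$, and we conclude by induction.
\end{proof}

\begin{lemma}\label{classes}
Let $P$ be an $A$-interpretable linear order and $d\ge0$.  Then $\sim_d$ is an
$A$-definable convex equivalence relation on $P$, and its classes have dimension
at most $d$.
\end{lemma}
\begin{proof}
The first assertion follows from Fact \ref{dim}(1),(2).  For the second, apply
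Lemma \ref{directed} to a class and the family of its closed subintervals.
\end{proof}

If $C\subseteq P$ is definable and convex, then the relation $\sim_d$ of the
order $C$ is the restriction of that of $P$.

\section{$1$-dimensional interpretable linear orders}

The first lemma is known.  It is attributed to Steinhorn in \cite[\S3]{Ram13}.
We include a proof because we need to keep track of parameters.

\begin{lemma}\label{mono}
Let $\prec$ be a $B$-definable linear order on a $B$-definable set
$I\subseteq M$.  Then $I$ has a finite partition into $B$-definable points and
open intervals, on each of which $\prec$ coincides with $<$ or with $>$.
\end{lemma}
\begin{proof}
Take a $B$-definable cell decomposition of $M^2$ that partitions $I\times M$, the
diagonal, and $\prec$.  Let $J\subseteq I$ be an open interval of the induced
decomposition of $M$.  The cell over $J$ just above the diagonal has the form
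$\{(x,y):x\in J,\ x<y<h(x)\}$, where $h$ is continuous or identically $+\infty$.
Each $s\in J$ has an interval neighborhood $U_s\subseteq J$ such that all pairs
$x<y$ from $U_s$ lie in this cell.  Hence $\prec$ is $<$ on every $U_s$, or is
$>$ on every $U_s$.  By symmetry, assume the former.

Suppose that for some $x\in J$ the set $D=\{y\in J:y>x,\ y\prec x\}$ is nonempty,
and let $s=\inf D$.  As $D$ misses $U_x$, we have $s>x$.  Choose
$y\in U_s\cap(x,s)$ and $y'\in U_s\cap D$.  Then $x\prec y\prec y'\prec x$, which
is absurd.  So $\prec$ is $<$ on $J$.
\end{proof}

\begin{definition}
Let $Q$ be an interpretable linear order.  An \emph{arc} in $Q$ is the image of a
definable strictly monotone map from an open interval of $M$ to $Q$.  It is a
\emph{$B$-arc} if the map can be taken $B$-definable.  We call $Q$ a
\emph{zigzag} if it has a finite partition into points and convex arcs, and a
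\emph{zigzag over $B$} if these can be taken to be $B$-definable points and
$B$-arcs.
\end{definition}

A zigzag is definably isomorphic to a finite ordered sum of points and open
intervals of $M$ and $M^*$.  If $B\ne\emptyset$, a zigzag over $B$ embeds
$B$-definably in some $Z_k$, by sending each piece to its own summand of the
appropriate orientation.

Part (2) of the next lemma also follows from Lemma \ref{mono} and the elimination
of $1$-dimensional quotients proved in \cite{EPR14}.

\begin{lemma}\label{arcs}
Let $Q$ be an interpretable linear order.
\begin{enumerate}
\item If $Q$ is infinite, then it contains an arc.
\item If $\dim Q\le1$, then $Q$ has a finite partition into points and arcs.
\item If $\dim Q\le1$ and $Q$ is a $B$-definable order on a subset of $M^m$, then
$Q$ has a finite partition into $B$-definable points and $B$-arcs.
\end{enumerate}
\end{lemma}
\begin{proof}
A $1$-dimensional cell is mapped bijectively onto an open interval by a
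coordinate projection.  So (3) follows from cell decomposition and Lemma
\ref{mono}.  Since an infinite definable set contains a $1$-dimensional one, (1)
and (2) hold for orders on definable sets.  They therefore hold whenever $Q$ has
a definable finite-to-one map to some $M^r$.  Indeed, the fibers have bounded
size, and sorting the points of $Q$ by their position in their fiber splits $Q$
into finitely many definable subsets on which the map is injective.

In general, take a definable surjection $f:X\to Q$ with $X\subseteq M^m$.  We
prove (1) and (2) by induction on $m$, the case $m=0$ being trivial.  For
$q\in Q$, let $Y_q\subseteq M$ be the projection of $f^{-1}(q)$ to the first
coordinate.  It suffices to treat each part of a finite definable partition of
$Q$.  So we may suppose that every $Y_q$ has exactly $r$ boundary points
$b_1(q)<\cdots<b_r(q)$, and that which of these points and of the $r+1$
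complementary intervals lie in $Y_q$ does not depend on $q$.

Let $Q'$ be a nonempty fiber of $b=(b_1,\ldots,b_r):Q\to M^r$.  The set $Y_q$ is
the same for all $q\in Q'$; choose $t$ in it.  Then $Q'$ is the image of a
definable subset of $\{t\}\times M^{m-1}$, so (1) and (2) hold for $Q'$ by
induction.  This proves (1) for $Q$, because $b$ either has an infinite fiber or
is finite-to-one.  It also proves (2), because when $\dim Q\le1$ the map $b$ has
only finitely many infinite fibers and is finite-to-one outside them.
\end{proof}

The arcs of such a partition may be interleaved.  The following condition rules
this out, and also forces the dimension to be at most $1$.

\begin{definition}
An interpretable linear order $Q$ is \emph{thin} if every definable convex
equivalence relation on a definable convex subset of $Q$ has only finitely many
classes with more than one element.
\end{definition}

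\begin{theorem}\label{thin}
A thin linear order $(Q,\prec)$ is a zigzag.  If it is a $B$-definable order on a
subset of $M^m$, then it is a zigzag over $B$.
\end{theorem}
\begin{proof}
Let $Q$ be interpretable over $B$.

\begin{claim}\label{convexarc}
Every $B$-arc in $Q$ has a finite partition into $B$-definable points and
$B$-arcs that are convex in $Q$.
\end{claim}
\begin{proof}
Let the arc be given by $\gamma:I\to Q$.  Reversing $\prec$ if necessary, suppose
that $\gamma$ is increasing.  For $q$ in the convex hull $H$ of $\gamma(I)$, put
\[
\rho(q)=\sup\{t\in I:\gamma(t)\preceq q\}.
\]
If $\gamma(s)\preceq q\preceq\gamma(t)$, then $s\le\rho(q)\le t$.  Thus $\rho$
maps $H$ to $I$, and $\rho(\gamma(t))=t$.  The map $\rho$ is weakly increasing,
so its fibers are convex.  By thinness, the $B$-definable set
$F=\{t\in I:|\rho^{-1}(t)|>1\}$ is finite.  If $J$ is a component of
$I\setminus F$, then $\gamma(J)=\rho^{-1}(J)$, which is convex.
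\end{proof}

Suppose that $\dim Q\ge2$.  Only finitely many $\sim_1$-classes of $Q$ have more
than one element, and each has dimension at most $1$ by Lemma \ref{classes}.  So
the set $Y$ of points whose $\sim_1$-class is a singleton is infinite.  By Lemma
\ref{arcs}(1), $Y$ contains an arc.  By Claim \ref{convexarc}, applied over a
larger parameter set, it contains an arc that is convex in $Q$.  All points of
this arc are $\sim_1$-equivalent, contrary to the definition of $Y$.

Hence $\dim Q\le1$, and both assertions follow from Lemma \ref{arcs}(2),(3) and
Claim \ref{convexarc}.
\end{proof}

\section{$n$-dimensional interpretable linear orders}

\begin{lemma}\label{topthin}
If $d\ge1$ and $C$ is an interpretable linear order with $\dim C\le d$, then
$\quo C{d-1}$ is thin.
\end{lemma}
\begin{proof}
Let $E$ be a definable convex equivalence relation on a definable convex subset
of $\quo C{d-1}$.  Let $Y$ be the interpretable set of its classes with more than
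one element.  The preimage in $C$ of such a class is convex and contains two
points that are not $\sim_{d-1}$-equivalent, so it has dimension $d$.  By Fact
\ref{dim}(3), $\dim Y+d\le\dim C\le d$.  Thus $Y$ is finite.
\end{proof}

\begin{lemma}\label{uniform}
Let $d\ge1$ and let $(C_t)_{t\in T}$ be a definable family of interpretable
linear orders of dimension at most $d$.  There are $k$ and a definable family of
maps which contains, for each $t\in T$, an embedding $\quo{C_t}{d-1}\to Z_k$.
\end{lemma}
\begin{proof}
For a formula $\varphi$ and an integer $k$, consider the set of $t$ for which
some instance of $\varphi$ defines an embedding $\quo{C_t}{d-1}\to Z_k$.  These
sets are definable.  By Lemma \ref{topthin} and Theorem \ref{thin}, they cover
$T$ in every elementary extension of $M$.  By compactness finitely many of them
cover $T$.  As $Z_k\subseteq Z_{k+1}$, we can take the largest $k$ that occurs.
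\end{proof}

\begin{proof}[Proof of Theorem B]
The assertions about the relations $\sim_d$ follow from Lemma \ref{classes} and
Fact \ref{dim}.  A $\sim_d$-class $C$ has dimension at most $d$, so
$\quo C{d-1}$ is a zigzag by Lemma \ref{topthin} and Theorem \ref{thin}.

Put $P_d=\quo Pd$.  By Lemma \ref{uniform}, for large $k$ and $1\le d\le n$ we
can choose a map $g_d:P_{d-1}\to Z_k$, not necessarily definable, that is
strictly increasing on each fiber of $P_{d-1}\to P_d$.  Let $g_0(x)\in[k]$ be the
position of $x$ in its $\sim_0$-class, and set
\begin{equation}\label{g}
g(x)=\bigl(g_n(\quo x{n-1}),\ldots,g_1(\quo x0),g_0(x)\bigr)\in Z_k^n\times[k].
\end{equation}
Let $x\prec y$ in $P$, and let $d$ be least with $x\sim_dy$.  The entries of
$g(x)$ and $g(y)$ given by $g_e$ agree for $e>d$, and the entry given by $g_d$ is
smaller for $x$ than for $y$.  So $g$ is an embedding.
\end{proof}

\section{Definable embeddings}

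We first decide whether a single order has a definable embedding.

\begin{proposition}\label{criterion}
Let $A\ne\emptyset$ and let $P$ be an $A$-interpretable linear order of dimension
$n$.
\begin{enumerate}
\item If $\quo Pd$ injects $A$-definably into a power of $M$ for each $d<n$, then
$P$ embeds $A$-definably in some $Z_k^n\times[k]$.
\item If $P$ embeds definably in a signed power, then $P/E$ injects definably
into a power of $M$ for every definable convex equivalence relation $E$ on $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Identify each $P_d=\quo Pd$ with an $A$-definable subset of a power of $M$;
the set $P_n$ is a point.  Let $1\le d\le n$ and $u\in P_d$.  The fiber of
$P_{d-1}\to P_d$ over $u$ is an $Au$-definable order on a subset of a power of
$M$, and it is thin by Lemmas \ref{classes} and \ref{topthin}.  By Theorem
\ref{thin}, it embeds $Au$-definably in some $Z_k$.  The same is true in every
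elementary extension.  By compactness there are a single $k$ and finitely many
formulas $\varphi_j(x,y,u)$ over $A$ such that, for each $u$, one of them defines
such an embedding.  Using the first one that does, we obtain an $A$-definable map
$g_d:P_{d-1}\to Z_k$ that is strictly increasing on each fiber.  The embedding
\eqref{g} is then $A$-definable.

(2) Identify $P$ with its image in the signed power.  An $E$-class with one
element is coded by that element.  For a larger class $C$, let $i$ be the first
coordinate that is not constant on $C$.  Let $a\in M^{i-1}$ be the common value
of the earlier coordinates, and let $C_i\subseteq M$ be the projection of $C$ to
the $i$-th coordinate.  Code $C$ by $(i,a,\inf C_i)$, where the infimum is taken
for the usual order and may be $-\infty$.

Suppose that $C'\ne C$ has the same $i$ and $a$.  One of the two classes lies
wholly below the other.  So, after interchanging them if necessary, every element
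of $C_i$ is at most every element of $C'_i$.  As $C_i$ has at least two elements,
$\inf C_i<\inf C'_i$.  Thus the codes inject $P/E$ definably into a finite
disjoint union of powers of $M$, and hence, using parameters, into a single
power.
\end{proof}

\begin{corollary}\label{dimtwo}
In any o-minimal structure, a definable linear order $P$ of dimension $n\le2$
embeds definably in some $Z_k^n\times[k]$.
\end{corollary}
\begin{proof}
Taking least elements of classes injects $\quo P0$ into the definable set $P$.
If $n=2$, then $\quo P1$ is a zigzag.  So Proposition \ref{criterion}(1) applies
for a suitable $A$.
\end{proof}

To use Proposition \ref{criterion}(2) on an arbitrary quotient, we make the
equivalence relation convex.  We do so by ordering definable sets
lexicographically, an idea used by Ramakrishnan and Steinhorn \cite{RS14} to
extend definable partial orders.

\begin{lemma}\label{makeconvex}
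Every definable equivalence relation $E$ on a definable set $X\subseteq M^m$ is
convex for some definable linear order on $X$.
\end{lemma}
\begin{proof}
By recursion on $m$ we construct a linear order $\lhd$ on the definable subsets
of $M^m$ whose restriction to each definable family is definable.  For $m=0$, put
$\emptyset\lhd M^0$.  For $m>0$, write $U_t\subseteq M^{m-1}$ for the fiber of
$U$ over $t\in M$.  Put $U\lhd V$ if there is $t$ with $U_t\lhd V_t$ and
$U_s\unlhd V_s$ for all $s<t$.

This relation is irreflexive and definable in families.  It is transitive, as one
sees by taking the smaller of two witnesses.  If $U\ne V$, the definable sets
$\{t:U_t\lhd V_t\}$ and $\{t:V_t\lhd U_t\}$ are disjoint and not both empty.  They
have finitely many convex components, and any point of the leftmost one witnesses
$U\lhd V$ or $V\lhd U$.

Now order $X$ by comparing $E$-classes with $\lhd$, and points of the same class
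with $\llex$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Proposition \ref{criterion}(1) gives (1)$\Rightarrow$(3).  Since $Z_k$ embeds
definably in $M\times M\times M^*$, we have (3)$\Rightarrow$(2).  Lemma
\ref{makeconvex} and Proposition \ref{criterion}(2) give (2)$\Rightarrow$(1).

Suppose that $\theta$ is definable and piecewise decreasing.  Number the points
and intervals of the corresponding partition of $M$ from right to left by
$1,\ldots,r$.  Sending $x$ in the $j$-th piece to $(j,\theta(x))$ embeds $M^*$ in
$[r]\times M$.  Hence $Z_k$ embeds definably in $[kr]\times M$.  If (3) holds,
every order of dimension $n$ therefore embeds definably in some
$([kr]\times M)^n\times[k]$, and so in $M^{2n+1}$ in the required way.

Conversely, suppose that every definable linear order embeds definably in some
$M^\ell$.  Then (2) holds, and there is a definable embedding $g:M^*\to M^\ell$.
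By the monotonicity theorem, $M$ has a finite partition into points and open
intervals on each of which every coordinate of $g$ is constant or strictly
monotone.  On each interval the first nonconstant coordinate must be decreasing.
These coordinates combine to give a piecewise decreasing function.
\end{proof}

\begin{example}\label{johnson}
Let $M=(\RR,<,x\mapsto x+\pi,R)$, where $R(x,y,z,y',z')$ says that
$y,z,y',z'\in(x,x+\pi)$ and
\[
\cot(y-x)-\cot(z-x)=\cot(y'-x)-\cot(z'-x).
\]
On $X=\{(x,y,z):x<y<z<x+\pi\}$, let $E$ relate $(x,y,z)$ to $(x',y',z')$ when
$x=x'$ and $R(x,y,z,y',z')$.  Johnson \cite[\S2]{Joh18} proved that $M$ is
o-minimal and that $X/E$ has no definable injection into a power of $M$, over any
parameters.  By Lemma \ref{makeconvex} and Proposition \ref{criterion}(2), the
$3$-dimensional set $X$ carries a definable linear order that embeds definably in
no signed power.

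An order-reversing bijection does not help.  Realize $N=M^*+[1]+M$ as a definable
order on a subset of $M^2$, and give it all the relations definable in $M$.  Then
$N$ is o-minimal and defines the reflection in its middle point.  A copy of $X/E$
is interpretable in $N$.  It does not inject definably into any $N^m$, since
$N^m\subseteq M^{2m}$.  So the conditions of Theorem A fail in $N$ as well.
\end{example}

\section{The number of coordinates}

Our lower bounds rest on a cancellation law.  Over $\RR$, its proof is the
classical argument that the lexicographic plane does not embed in the line.

\begin{lemma}\label{cancel}
Let $I$ be an open interval of $M$ or $M^*$, let $N$ be $M$ or $M^*$, and let
$U,V$ be interpretable linear orders.  If $I\times U$ embeds definably in
$N\times V$, then $U$ embeds definably in $V$.  If $M$ expands $(\RR,<)$, the
same holds with ``definably'' omitted in both places.
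\end{lemma}
\begin{proof}
Let $f$ be the first coordinate of the embedding.  For $t\in I$, let $H_t$ be the
interior of the convex hull of $f(\{t\}\times U)$.  The sets $H_t$ are pairwise
disjoint open subsets of $M$.  In the definable case only finitely many are
nonempty, by Fact \ref{dim}(3).  In the real case only countably many are.  So
some $H_t$ is empty.  Then $f$ is constant on $\{t\}\times U$, and the second
coordinate embeds $\{t\}\times U$ in $V$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Write $c=c(M)$.  By Theorem A(3), length $cn+1$ suffices.

For the lower bound, fix $k$ such that $Z_k$ embeds definably in no signed power
of length $c-1$.  (The signed power of length $0$ is a point.)  The order
$W_n=Z_k^n\times[2]$ has dimension $n$.  We show by induction that it embeds
definably in no signed power of length $cn$, and hence in no shorter one.  This
is clear for $n=0$.

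Let $n>0$ and suppose that
$g:Z_k\times W_{n-1}\to N_1\times\cdots\times N_{cn}$ is a definable embedding,
with each $N_i$ equal to $M$ or $M^*$.  Let $h$ consist of the first $c-1$
coordinates of $g$, and fix $p\in W_{n-1}$.  The map $z\mapsto h(z,p)$ is weakly
increasing, and by the choice of $k$ it is not an embedding.  So $h(z,p)=h(z',p)$
for some $z<z'$.  Between $z$ and $z'$ lies an open interval $I$ of a summand of
$Z_k$, and $h$ is constant on $I\times W_{n-1}$.  Thus $I\times W_{n-1}$ embeds
definably in $N_c\times\cdots\times N_{cn}$.  By Lemma \ref{cancel}, $W_{n-1}$
embeds definably in a signed power of length $c(n-1)$, a contradiction.

Now suppose that $M$ defines a piecewise decreasing function.  As in the proof of
Theorem A, $Z_k$ embeds definably in some $[k']\times M$.  So it embeds in $M^2$,
and even in $M$ if $M+M$ embeds definably in $M$.  Conversely, if $c=1$, then
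$Z_4$ embeds definably in $M$ or $M^*$.  Since $Z_4$ is definably isomorphic to
its reverse and contains $M+M$, the order $M+M$ embeds definably in $M$.  Hence
$c$ has the stated value, and every $Z_k$ embeds definably in $(M^c,\llex)$.  So
the upper bound $cn+1$ needs no reversed factors.
\end{proof}

\begin{example}\label{values}
An o-minimal expansion of an ordered field has $c(M)=1$.  The group $(\RR,<,+)$
has $c(M)=2$: its definable functions are piecewise affine, so no definable
embedding $M\to M$ is bounded above.

The pure order $(\QQ,<)$, which is well known to have parametric elimination of
imaginaries, has $c(M)=3$.  Its definable unary functions are piecewise constant
or the identity.  Suppose that $Z_4$ embeds definably in a signed power
$N_1\times N_2$.  If $N_1=N_2$, then on a summand of the opposite orientation
both coordinates are piecewise constant, which is impossible.  If $N_1\ne N_2$,
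then on each of the two summands equal to $N_1$ the first coordinate cannot be
constant on an interval, so it is the identity outside a finite set.  It is then
not weakly increasing on $Z_4$.
\end{example}

\section{Normal forms}

In this section we are in one of the two cases of Theorem D, which we call the
\emph{field case} and the \emph{real case}.  In both, each open interval of $M$
or $M^*$ is isomorphic to $M$.  In the field case the isomorphism is uniformly
definable from the endpoints.

\begin{lemma}\label{words}
Let $(P_t)_{t\in T}$ be a definable family of nonempty interpretable linear
orders.  There are a finite definable partition of $T$ and, for each part $T'$, a
word $w$ such that $P_t\cong L(w)$ for all $t\in T'$.  In the field case the
isomorphisms can be taken uniformly definable in $t$.
\end{lemma}
\begin{proof}
We use induction on a bound $n$ for the dimensions of the $P_t$.  If $n=0$,
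partition $T$ according to $|P_t|$.  If $n>0$, let $Q_t=\quo{P_t}{n-1}$.  The
$\sim_{n-1}$-classes form a definable family of orders of dimension less than
$n$, indexed by the pairs $(t,q)$ with $q\in Q_t$.  By induction these pairs are
definably colored by finitely many words, in such a way that a class of color $u$
is isomorphic to $L(u)$.  In the field case these isomorphisms are uniformly
definable.

Take a definable family of embeddings $e:Q_t\to Z_k$ as in Lemma \ref{uniform}.
By o-minimality there is $r$ such that each image $e(Q_t)$ has a partition into
at most $r$ monochromatic pieces, each a point or an open interval of one
summand.  Read such a partition in increasing order, writing $u$ for a point of
color $u$ and $\lt u$ for an interval of color $u$.  The result is a word $w$
with $P_t\cong L(w)$.

Only finitely many words arise.  For each of them, the set of $t$ for which it
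arises from some $e$ and some such partition is definable.  These sets cover $T$,
and we make them disjoint.  In the field case, definable choice
\cite[Ch.~6(1.2)]{vdD98} selects $e$ and the partition as functions of $t$, which
makes the isomorphisms uniformly definable.
\end{proof}

If $\dim L(w)=n>0$, we can write $w$ uniquely as
\begin{equation}\label{blocks}
w=w_0\lt{u_1}w_1\cdots\lt{u_r}w_r,
\end{equation}
where $r\ge1$, $\dim L(u_i)=n-1$, and the $w_i$ are possibly empty words with
$\dim L(w_i)<n$.  Call the summands $M\times L(u_i)$ the \emph{blocks} of $L(w)$.
The $\sim_{n-1}$-classes of $L(w)$ are the fibers $\{t\}\times L(u_i)$ of the
blocks and the nonempty summands $L(w_i)$.  Indeed, these sets are convex of
dimension less than $n$, and between any two of them lies a set $I\times L(u_i)$
with $I$ an open interval.

\begin{proof}[Proof of Corollary \ref{biembed}]
By Lemma \ref{words} we may suppose that $P=L(w)$.  Put $k=k(P)$.  We prove the
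first assertion by induction on $n$, the case $n=0$ being trivial.  For $n>0$,
write $w$ as in \eqref{blocks}.  Each $\sim_0$-class lies in a
$\sim_{n-1}$-class, so $k=\max_ik(L(u_i))$.  By induction, $M^n\times[k]$ embeds
definably in some block, and every block embeds definably in $M^n\times[k]$.  So
does every nonempty $L(w_i)$, since it embeds in some $M^{n'}\times[k']$ with
$n'<n$.  Finally, a finite sum of copies of $M^n\times[k]$ embeds definably in
$M^n\times[k]$, because $M+M$ embeds definably in $M$.

It remains to compare $M^n\times[k]$ with $M^{n'}\times[k']$.  If
$(n,k)\le_{\mathrm{lex}}(n',k')$, the first clearly embeds definably in the
second.  If there is an embedding and $n\ge n'$, then $n'$ applications of Lemma
\ref{cancel} embed $M^{n-n'}\times[k]$ in $[k']$.  Hence $n=n'$ and $k\le k'$.
Over $\RR$ this applies to arbitrary embeddings.
\end{proof}

\begin{proof}[Proof of Theorem D]
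By Lemma \ref{words}, $P\cong L(w)$ for some word $w$, definably in the field
case.  Since $M+[1]+M\cong M$, again definably in the field case, we may replace
any occurrence of $\lt u\,u\,\lt u$ by $\lt u$.  Each replacement lowers the
number of symbols, so we reach a reduced word.

For uniqueness, call a map or set \emph{admissible} if it is definable, in the
field case, and call all maps and sets admissible in the real case.  In the real
case the assertion concerns only the orders $L(w)$, so we may take $M$ to be the
real field.  In both cases, Corollary \ref{biembed} shows that admissibly
isomorphic definable orders have the same dimension.  Applying this to closed
intervals, we see that admissible isomorphisms preserve each relation $\sim_d$.

Let $v,w$ be reduced and let $f:L(v)\to L(w)$ be an admissible isomorphism.  We
show that $v=w$ by induction on $n=\dim L(w)$.  If $L(w)$ is finite, we count
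points.  Otherwise write $w$ as in \eqref{blocks}, and note that the $u_i$ and
$w_i$ are reduced.  Let $Q=\quo{L(w)}{n-1}$, and let $J_i\subseteq Q$ be the
image of the $i$-th block.  Call a nonempty admissible convex set $J\subseteq Q$
\emph{regular} if
\begin{enumerate}
\item[(i)] $J$ has no least or greatest element;
\item[(ii)] every nonempty proper admissible initial segment of $J$ has a
supremum in $J$;
\item[(iii)] any two classes in $J$ are admissibly isomorphic.
\end{enumerate}

\begin{claim}\label{regular}
The maximal regular sets are $J_1,\ldots,J_r$.
\end{claim}
\begin{proof}
Each $J_i$ is a copy of $M$ and is regular.  Suppose that a regular set $J$ lies
in no $J_i$.  By convexity and (i), it meets both $J_i$ and $J_{i+1}$ for some
$i$.  If $w_i$ is empty, then the part of $J$ below $J_{i+1}$ has no supremum,
contrary to (ii).  If $w_i$ is nonempty, then by (iii) the orders $L(u_i)$,
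$L(w_i)$ and $L(u_{i+1})$ are admissibly isomorphic.  By induction
$u_i=w_i=u_{i+1}$, so $w$ is not reduced.
\end{proof}

Write $v=v_0\lt{u'_1}v_1\cdots\lt{u'_s}v_s$ in the same way.  Claim \ref{regular}
applies to $v$ too, and the isomorphism of quotients induced by $f$ preserves
regularity.  So $s=r$, and $f$ maps the $i$-th block of $L(v)$ onto the $i$-th
block of $L(w)$, taking fibers onto fibers.  It therefore restricts to admissible
isomorphisms $L(u'_i)\cong L(u_i)$ and $L(v_i)\cong L(w_i)$.  By induction
$u'_i=u_i$ and $v_i=w_i$ for all $i$, so $v=w$.

Finally, let $M$ expand the real field.  By (1), two isomorphic definable orders
are definably isomorphic to $L(v)$ and $L(w)$ for some reduced $v$ and $w$, and
$v=w$ by (2).
\end{proof}

\end{document}
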